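\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Irreducible representations of $B_n$]{Irreducible representations of Braid Group $B_n$ of the smallest dimension greater than $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $n\ge 9$, the smallest dimension greater than $n$ of an irreducible complex representation of $B_n$ is shown to be
$\min\{2^{\lfloor (n-1)/2\rfloor},\,(n^2-5n+2)/2\}$.
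\end{abstract}

\maketitle

\section{Introduction}

The list of irreducible complex representations of the braid group $B_n$ of dimension at most $n$ is known from the work of Formanek \cite{Formanek}, Lee \cite{Lee}, Sysoeva \cite{S01}, and Formanek, Lee, Sysoeva and Vazirani \cite{FLSV}. For $n\ge 9$ it is short. Up to tensoring with a one-dimensional representation, it consists of the trivial representation, the composition factors of dimension $n-2$ or $n-1$ of the specializations of the reduced Burau representation, and the irreducible specializations of the $n$-dimensional standard representation of Tong, Yang and Ma \cite{TYM}.

Much less was known above dimension $n$. The \emph{corank} of a representation $\rho$ is the rank of $\rho(\sigma_1)-1$. In \cite{S00} Sysoeva conjectured that, for fixed $k$ and all sufficiently large $n$, the group $B_n$ has no irreducible representation of corank $k\ge 3$ (Conjecture~1), and none of dimension $n+k$, $k\ge1$ (Conjecture~2). In \cite{S21} she proved the first case of each: corank $3$ and dimension $n+1$ do not occur for $n\ge 10$. For \emph{unitary} representations, Larsen and Rowell \cite[Theorem 3.3]{LR} showed that if $n$ is large in terms of $l$, then an irreducible representation of dimension $r$, $1<r\le ln$, satisfies $kn-(k^2+3k-2)\le r\le kn$ for some $k\le l$. This excludes the dimensions from $n+1$ to $2n-9$, but leaves an interval below each multiple of $n$. Without the unitarity assumption, we know of no earlier result excluding a dimension greater than $n+1$.

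In this paper we find the exact length of the gap above $n$. Put
\[
d(n)=\min\Bigl\{2^{\lfloor (n-1)/2\rfloor},\ \frac{n^2-5n+2}{2}\Bigr\}.
\]
Thus $d(7)=d(8)=8$, $d(9)=d(10)=16$, $d(11)=d(12)=32$, and $d(n)=(n^2-5n+2)/2$ for all $n\ge 13$. Our main result (Theorem~\ref{main}) is that \emph{for $n\ge 9$ the group $B_n$ has no irreducible representation of dimension $r$ with $n<r<d(n)$, and has one of dimension $d(n)$.} We also show (Theorem~\ref{corank}) that a corank $k\ge3$ does not occur for $n\ge k+5$, and does occur for $n=k+4$. Both conjectures follow. Finally, dimension $n+1$ does not occur for any $n\ge 8$ (Corollary~\ref{nplusone}). The best bound in this statement was left open in \cite{LR} and \cite{S21}, where it is noted that $n=7$ is an exception. The examples which show that our bounds are sharp are not new: they are representations of Jones \cite{Jones} and Wenzl \cite{Wenzl}.

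The proof is organized around the relations
\[
(\sigma_1-1)(\sigma_3-1)=0\quad\text{and}\quad(\sigma_1-1)(\sigma_3-1)(\sigma_5-1)=0,
\]
each considered up to tensoring with a one-dimensional representation. An irreducible representation satisfying the first one belongs to the list above, and we call it \emph{small}. (A similar relation for Dehn twists in mapping class groups is studied by Brevidelli \cite{Brevidelli}.) We prove that for $n\ge9$ every other irreducible representation either satisfies the second relation, or has at least two composition factors over $B_{n-2}$ which are not small (the Reduction Theorem, Theorem~\ref{reduction}). The first alternative leads to the quadratic term in $d(n)$, and the second to the power of $2$. The use of the subgroup $B_{n-2}\times\langle\sigma_1\rangle$ comes from \cite{Formanek,S01,LR,S21}. An induction in which the dimension either doubles or is estimated directly was used by James \cite{James} for modular representations of symmetric groups.

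Section 2 fixes the notation and collects the tools. In section 3 we characterize the small representations and study their extensions. Section 4 contains the Reduction Theorem, and section 5 the quadratic estimate. The groups $B_7$ and $B_8$, with which the induction begins, are treated in section 6. The main results are assembled in section 7.

\section{Notations and Preliminary Results}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $B_n$, subject to the relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$. As in \cite{S00,S21}, we put $\tau=\sigma_1\cdots\sigma_{n-1}$, add the generator $\sigma_0=\tau\sigma_{n-1}\tau^{-1}$, and read indices modulo $n$.

All representations are complex and finite-dimensional, and we regard them as modules over the group algebra $\C B_n$. In this algebra put
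\[
A_i=\sigma_i-1,\qquad E_i=\sigma_i-\sigma_{i+1}=A_i-A_{i+1}\qquad(i\in\Z_n).
\]
The same letters denote the corresponding operators on a module $V$, and we write $M_i=A_iV$. The corank of $V$ is $\dim M_1$. Expanding both sides shows that each of the identities
\begin{align}
\sigma_iA_i+A_iA_{i+1}A_i&=\sigma_{i+1}A_{i+1}+A_{i+1}A_iA_{i+1},\label{braidA}\\
\sigma_i^2E_i-\sigma_iE_i\sigma_i+E_i\sigma_i^2&=E_i\sigma_iE_i\label{braidE}
\end{align}
is equivalent to the braid relation between $\sigma_i$ and $\sigma_{i+1}$.

On a one-dimensional module all generators act by the same scalar $y\in\C^*$, and we denote this module by $\chi(y)$. The modules $\chi(y)\otimes V$ are the \emph{twists} of $V$. An irreducible module satisfies $E_1=0$ if and only if it is one-dimensional.

The \emph{support} of $\sigma_i$ and of $A_i$ is $\{i,i+1\}\subseteq\Z_n$, and the support of $E_i$ is $\{i,i+1,i+2\}$. Two of these elements are called \emph{disjoint} if their supports are disjoint.

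\begin{lemma}\label{conj}
(a) We have $\tau\sigma_i\tau^{-1}=\sigma_{i+1}$ for all $i\in\Z_n$. Hence disjoint elements commute, and for $m\le n$ any $m-1$ consecutive generators satisfy the relations of $B_m$.

(b) For $m\le n$ the half-twist $\Delta_m$, a positive word of length $m(m-1)/2$ in $\sigma_1,\dots,\sigma_{m-1}$, conjugates $\sigma_i$ to $\sigma_{m-i}$ for $1\le i\le m-1$.

(c) Let $\{i_a,\dots,i_a+l_a\}$, $1\le a\le p$, be pairwise disjoint intervals in $\Z_n$, and let $\{j_a,\dots,j_a+l_a\}$ be another such family. Then there is $g\in B_n$ such that $g\sigma_{i_a+c}\,g^{-1}=\sigma_{j_a+c}$ for all $a$ and all $0\le c<l_a$.
\end{lemma}

\begin{proof}
Parts (a) and (b) are classical; see \cite[Lemma 2.1]{S21}. In (c), conjugating by powers of $\tau$, we may assume that $i_1=j_1=1$. All the intervals are then ordinary intervals of $\{1,\dots,n\}$. Take for $g$ a braid which carries the strings of each interval of the first family, as a parallel bundle, to the corresponding interval of the second.
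\end{proof}

We use this lemma constantly. For example, if $A_1E_3E_6=0$ on $V$, then $A_iE_jE_l=0$ on $V$ whenever the three factors are pairwise disjoint.

\begin{lemma}\label{formanek}
Let $n\ge5$, and let $V$ be a $B_n$-module on which $E_1\ne0$. Then $\dim V\ge n-2$, and in the case of equality $V$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that all composition factors of $V$ are one-dimensional. Then the image of $B_n$ is solvable. The commutator subgroup of $B_n$ is perfect for $n\ge5$ (Gorin and Lin \cite{GL}), so the image is abelian, and the braid relation gives $E_1=0$. Thus some composition factor has dimension greater than $1$. By Formanek's classification \cite{Formanek}, for $n\ge5$ the group $B_n$ has no irreducible representation of dimension $r$ with $2\le r\le n-3$.
\end{proof}

The next lemma is a weak form of the convexity lemma of Larsen and Rowell \cite[Lemma 3.2]{LR}; compare also \cite[Lemma 3.4]{S21}.

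\begin{lemma}\label{convex}
Let $V$ be an irreducible $B_n$-module with $\dim V>1$, and let $1\le j\le n-1$. If $j$ consecutive generators have a common eigenvector with eigenvalue $y$, then $\dim\Ker(\sigma_1-y)\ge j$.
\end{lemma}

\begin{proof}
Put $K_i=\Ker(\sigma_1-y)\cap\dots\cap\Ker(\sigma_i-y)$. Then $K_j\ne0$ by Lemma~\ref{conj}(a), and $K_{n-1}=0$ by irreducibility. Since $K_{i+1}=K_1\cap\tau K_i$, the equality $K_i=K_{i+1}$ implies $K_{i+1}=K_{i+2}$. So the sequence $K_i$ decreases strictly until it reaches $0$.
\end{proof}

\begin{lemma}\label{invariant}
Let $P_i$, $i\in\Z_n$, be subspaces of a $B_n$-module. Suppose that each $P_i$ is invariant under at least one generator, and that $E_lP_i\subseteq P_l$ for all $i$ and $l$. Then $\sum_iP_i$ is invariant under $B_n$.
\end{lemma}

\begin{proof}
Let $\sigma_k$ preserve $P_i$. For every $j$ the difference $\sigma_j-\sigma_k$ is a sum of elements $E_l$, so $\sigma_jP_i\subseteq\sum_lP_l$.
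\end{proof}

\begin{lemma}\label{slide}
Let $V$ be an irreducible $B_n$-module with $\dim V>1$.

(a) If $n\ge5$ and $A_1E_3=0$, then $A_1A_3=0$.

(b) If $n\ge7$ and $A_1A_3E_5=0$, then $A_1A_3A_5=0$.
\end{lemma}

\begin{proof}
Put $p=2$ in (a) and $p=3$ in (b), and consider the products of $p$ pairwise disjoint operators $A_i$. By the hypothesis and Lemma~\ref{conj}(c), such a product does not change when one index is shifted by $1$ so that the factors remain disjoint. These shifts bring any product to the form $A_iA_{i+2}\cdots A_{i+2p-2}$. Since $n>2p$, they also allow us to replace $i$ by $i+1$, moving one factor at a time and starting with the last.

Hence all the products are equal to one operator $Z$. It commutes with every $\sigma_i$, so it is a scalar. The hypothesis gives $ZE_{2p-1}=0$, and $E_{2p-1}\ne0$. Thus $Z=0$.
\end{proof}

\section{Small Representations}

In this section we show that the known representations of low dimension are characterized by the relation $E_1E_4=0$, and that this relation is inherited by their extensions (Theorem~\ref{extensions}). The second fact is what allows us to work without complete reducibility.

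\begin{definition}
Let $n\ge5$. An irreducible $B_n$-module is \textbf{small} if $(\sigma_1-s)(\sigma_3-s)=0$ on it for some $s\in\C^*$, and \textbf{large} otherwise.
\end{definition}

Equivalently, an irreducible module is small if one of its twists satisfies $A_1A_3=0$. One-dimensional modules are small, and twists and duals of small modules are small.

The following theorem is essentially contained in the proofs of Theorems 3.8 and 5.1 of \cite{S00}. We repeat the argument, since we make no assumption on the corank.

\begin{theorem}\label{small}
Let $n\ge5$, and let $V$ be an irreducible $B_n$-module with $A_1A_3=0$. Then $V$ is trivial, or is a quotient of a specialization of the reduced Burau representation or of the standard representation. In particular, $V$ has corank at most $2$, and every small module has dimension at most $n$.
\end{theorem}

\begin{proof}
We may assume that $M_1\ne0$. Every generator disjoint from $\sigma_i$ fixes $M_i$ pointwise.

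1) Suppose that $M_1\cap M_2=0$. Both sides of \eqref{braidA} map $V$ into $M_i\cap M_{i+1}=0$, so both vanish. Choose an eigenvector $v_1\in M_1$ of $\sigma_1$, with eigenvalue $-t$, and put $v_{i+1}=A_{i+1}v_i$ for $1\le i\le n-2$. Then $v_i\in M_i$. If $\sigma_iv_i=-tv_i$, then
\[
A_iv_{i+1}=-\sigma_iv_i=tv_i,\qquad
\sigma_{i+1}v_{i+1}=-A_{i+1}A_iv_{i+1}=-tv_{i+1}.
\]
By induction $\sigma_iv_i=-tv_i$, $\sigma_iv_{i+1}=v_{i+1}+tv_i$ and $\sigma_iv_{i-1}=v_{i-1}+v_i$ whenever the indices lie between $1$ and $n-1$, and $\sigma_i$ fixes the other $v_j$. These are the formulas of the reduced Burau representation, and the $v_i$ span $V$ by irreducibility.

2) Suppose that the spaces $W_i=M_{i-1}\cap M_i$ are nonzero. A generator $\sigma_j$ fixes $W_i$ pointwise unless $j\in\{i-1,i\}$. The braid relations give $\sigma_i\sigma_{i\pm1}M_i=M_{i\pm1}$, so
\[
\sigma_iW_i=\sigma_i\sigma_{i+1}W_i\subseteq W_{i+1},\qquad
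\sigma_iW_{i+1}=\sigma_i\sigma_{i-1}W_{i+1}\subseteq W_i.
\]
Choose an eigenvector $w_1\in W_1$ of $\sigma_1^2$, with eigenvalue $u$, and put $w_{i+1}=\sigma_iw_i=\sigma_i\sigma_{i+1}w_i$ for $1\le i\le n-1$. Since $\sigma_i\sigma_{i+1}$ conjugates $\sigma_i$ to $\sigma_{i+1}$, induction gives $\sigma_i^2w_i=uw_i$. Thus $\sigma_iw_i=w_{i+1}$, $\sigma_iw_{i+1}=uw_i$, and $\sigma_i$ fixes the other $w_j$. These are the formulas of the standard representation, and $w_1,\dots,w_n$ span $V$.
\end{proof}

\begin{lemma}\label{largecorank}
Let $n\ge7$, and let $V$ be a large $B_n$-module. Then $\dim M_1\ge n-4$. In the case of equality, $M_1$ is irreducible over $\langle\sigma_3,\dots,\sigma_{n-1}\rangle\cong B_{n-2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{slide}(a), $E_3\ne0$ on $M_1$. Apply Lemma~\ref{formanek} to $B_{n-2}$.
\end{proof}

\begin{lemma}\label{criterion}
Let $n\ge7$. An irreducible $B_n$-module $V$ with $E_1E_4=0$ is small.
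\end{lemma}

\begin{proof}
We may assume that $\dim V>1$, so that $E_1V\ne0$. The generators disjoint from $E_i$ are $\sigma_{i+3},\dots,\sigma_{i+n-2}$. They preserve $E_iV$, and by the hypothesis they all act on it by the same operator. Let $s$ be an eigenvalue of $\sigma_4$ on $E_1V$, and put
\[
P_i=E_iV\cap\Ker(\sigma_{i+3}-s).
\]
We claim that $E_lP_i\subseteq P_l$. If $E_l$ and $E_i$ are disjoint, then $E_lP_i=0$. Otherwise the union of their supports is an interval of at most $5$ points, so some $\sigma_k$ is disjoint from both. For $v\in P_i$ we get $\sigma_kE_lv=E_l\sigma_kv=sE_lv$, which proves the claim.

By Lemma~\ref{invariant}, $V=\sum_iP_i$. Hence $E_1V\subseteq P_1$, that is, $(\sigma_4-s)E_1=0$. The twist $\chi(s^{-1})\otimes V$ therefore satisfies $A_1E_3=0$, and Lemma~\ref{slide}(a) applies.
\end{proof}

\begin{lemma}\label{comaximal}
Let $s,t\in\C^*$ and $s^4\ne t^4$. Then the two-sided ideal of $\C B_4$ generated by $(\sigma_1-s)(\sigma_3-s)$ and $(\sigma_1-t)(\sigma_3-t)$ contains $1$.
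\end{lemma}

\begin{proof}
Let $a,b,c$ be the images of $\sigma_1,\sigma_2,\sigma_3$ in the quotient algebra. Since $s\ne t$, the two relations give $a+c=s+t$ and $ac=st$, and so $(a-s)(a-t)=0$. The braid relations give
\[
bab^{-1}=a^{-1}ba,\qquad bcb^{-1}=c^{-1}bc=aba^{-1}.
\]
Multiplying these equalities, we obtain $st=a^{-1}ba^2ba^{-1}$, or $ba^2b=st\,a^2$. Hence $st\,a^4=a^2ba^2b=ba^2ba^2$, and it follows that $a^4$ commutes with $b$.

By the quadratic relation, $a^4-\frac{s^4-t^4}{s-t}\,a$ is a scalar. So $a$ commutes with $b$, and so does $c=s+t-a$. The braid relations now give $a=b=c=(s+t)/2$. Then $ac=st$ says that the nonzero scalar $(s-t)^2$ vanishes in the quotient.
\end{proof}

\begin{theorem}\label{extensions}
Let $n\ge7$, and let $M$ be a $B_n$-module all of whose composition factors are small. Then $E_1E_4=0$ on $M$.
\end{theorem}

\begin{proof}
Suppose not. Then the conjugate element $E_1E_5$ is nonzero on $M$. Let $J$ be the two-sided ideal of $\C B_n$ which it generates. The $\C B_n$-bimodule $\End(M)$ has a filtration with quotients $\Hom_\C(Y,X)$, where $X$ and $Y$ are composition factors of $M$, and these quotients are simple bimodules. The image of $J$ is a nonzero sub-bimodule of $\End(M)$, so it maps onto one of them. We obtain small modules $X$, $Y$ and a bimodule homomorphism
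\[
\varphi\colon J\to\Hom_\C(Y,X)\quad\text{with}\quad e=\varphi(E_1E_5)\ne0 .
\]
Choose $s,t\in\C^*$ so that, for all disjoint $\sigma_i$ and $\sigma_j$,
\begin{equation}\label{st}
(\sigma_i-s)(\sigma_j-s)X=0,\qquad(\sigma_i-t)(\sigma_j-t)Y=0 .
\end{equation}

Let $R$ be the group algebra of $\langle\sigma_1,\sigma_2,\sigma_3\rangle$, and let $I$ be the two-sided ideal of $R$ generated by $E_1$. It also contains the conjugate element $E_2$. Since $E_5$ commutes with $R$, the formula $\psi(u)=\varphi(uE_5)$ defines a homomorphism of $R$-bimodules $\psi\colon I\to\Hom_\C(Y,X)$. We have $\psi(E_1)=e$ and
\[
\psi(I^2)=I\,\psi(I)=\psi(I)\,I .
\]

\emph{Case 1: $s^2-st+t^2\ne0$.} The ideal $I$ annihilates the bimodule $F=\psi(I)/\psi(I^2)$ on both sides, so $\sigma_1$ and $\sigma_3$ act on $F$ in the same way. By \eqref{st}, $(\sigma_1-s)^2F=0$ and $F(\sigma_1-t)^2=0$. Left and right multiplications commute, so the operator
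\[
x\mapsto\sigma_1^2x-\sigma_1x\sigma_1+x\sigma_1^2
\]
on $F$ has no eigenvalue other than $s^2-st+t^2$, and is invertible. By \eqref{braidE} it annihilates the class of $e$. Hence $e\in I\psi(I)=\psi(I)I$.

For $k=5,6$ the generator $\sigma_k$ commutes with $R$, and \eqref{st} shows that $(\sigma_k-s)I$ annihilates $X$ and $I(\sigma_k-t)$ annihilates $Y$. Therefore $\sigma_5e=\sigma_6e=se$ and $e\sigma_5=te$. Multiply \eqref{braidE}, with $i=5$, by $E_1$ and apply $\varphi$. The result is
\[
(s^2-st+t^2)e=E_5\sigma_5e=s(\sigma_5-\sigma_6)e=0,
\]
a contradiction.

\emph{Case 2: $s^2-st+t^2=0$.} Now $s/t$ is a primitive sixth root of unity. By Lemma~\ref{comaximal} we can write $1=x+y$ in $R$, where $xX=0$ and $yY=0$. For $u,u'\in I$,
\[
\psi(uu')=\psi(uxu')+\psi(uyu')=ux\,\psi(u')+\psi(u)\,yu'=0 .
\]
Thus $Ie=0$ and $eI=0$.

Put $e'=(\sigma_1-s)e$. By \eqref{st}, $\sigma_ke'=se'$ for $3\le k\le n-1$. Since $Ie'=0$, this holds for $k=1,2$ as well. If $e'\ne0$, then the irreducible module $X$ is $\chi(s)$, which forces $e'=0$. So $e'=0$ in any case. The same argument applies on the right, and we obtain
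\begin{equation}\label{eigen}
\sigma_ke=se,\qquad e\sigma_k=te
\end{equation}
for $k=1,2,3$.

The half-twist $\Delta_7$ conjugates $E_1$ to $-E_5$ and $E_5$ to $-E_1$. So it commutes with $E_1E_5$, and $\Delta_7e=e\Delta_7$. Conjugating \eqref{eigen} by $\Delta_7$, we see that \eqref{eigen} holds for $k=4,5,6$ too. Hence
\[
s^{21}e=\Delta_7e=e\Delta_7=t^{21}e .
\]
But $(s/t)^{21}=-1$, and this contradiction completes the proof.
\end{proof}

\section{The Reduction Theorem}

The Reduction Theorem of \cite{S21} bounds the corank of a twist of an irreducible representation of dimension between $n+1$ and $2n-9$. Theorem~\ref{reduction} takes its place here. It has no restriction on the dimension, and it produces a relation instead of a bound on the corank.

\begin{lemma}\label{triple}
Let $n\ge9$, and let $V$ be a large $B_n$-module with $A_1E_3E_6=0$. Then $A_1A_3A_5=0$.
\end{lemma}

\begin{proof}
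For $i\in\Z_n$ put $Z_i=E_iA_aA_b$, where $a$ and $b$ are chosen so that the three factors are pairwise disjoint. This operator does not depend on the choice. Indeed, we may take $i+3\le a<b\le i+n-2$, and then lower $a$ to $i+3$ and raise $b$ to $i+n-2$, one step at a time. Each step changes the product by a conjugate of $\pm A_1E_3E_6=0$.

The subspace $P_i=Z_iV$ is invariant under $\sigma_a$. We check that $E_lP_i\subseteq P_l$ for all $l$.

1) Suppose that $E_l$ and $E_i$ are not disjoint. The union of their supports is an interval of at most $5$ points, and $n\ge9$, so we can choose $A_a$ and $A_b$ disjoint from each other and from both $E_l$ and $E_i$. Then $E_lZ_i=E_lA_aA_bE_i=Z_lE_i$, and $E_lP_i\subseteq P_l$.

2) Suppose that $E_l$ and $E_i$ are disjoint. The complement of their supports has $n-6\ge3$ points and consists of at most two intervals, so some $A_a$ is disjoint from both. For the same reason some $A_b$ is disjoint from $E_i$ and $A_a$. Then $E_lZ_i=(E_lE_iA_a)A_b=0$, and $E_lP_i=0$.

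By Lemma~\ref{invariant}, the sum of the $P_i$ is $V$ or $0$. If it is $V$, then $E_4V\subseteq P_4$, and $E_1E_4V\subseteq E_1P_4=0$ by 2). This contradicts Lemma~\ref{criterion}. So all $Z_i$ vanish. In particular $A_1A_3E_5=0$, and Lemma~\ref{slide}(b) applies.
\end{proof}

\begin{theorem}[\textbf{The Reduction Theorem}]\label{reduction}
Let $n\ge9$, and let $V$ be a large $B_n$-module. Then at least one of the following holds:

(a) the restriction of $V$ to $H=\langle\sigma_3,\dots,\sigma_{n-1}\rangle\cong B_{n-2}$ has at least two large composition factors, counted with multiplicity;

(b) some twist of $V$ satisfies $A_1A_3A_5=0$.
\end{theorem}

\begin{proof}
Assume that (a) fails. Take a composition series of $V$ over $H\times\langle\sigma_1\rangle$. By Schur's lemma $\sigma_1$ acts on each factor by a scalar, so this is also a composition series over $H$. At most one of its factors is large.

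We claim that, after a twist, all composition factors of the $H$-module $M_1$ are small. This is clear if the series has no large factor. Otherwise let $V''/V'$ be the large factor, and twist $V$ so that $\sigma_1$ acts on it as the identity. Then $A_1V''$ is a submodule of $V'$, and $A_1$ maps $V/V''$ onto $M_1/A_1V''$. All composition factors of $V'$ and of $V/V''$ are small, and the claim follows.

Since $n-2\ge7$, Theorem~\ref{extensions} gives $E_3E_6M_1=0$. Thus $A_1E_3E_6=0$, and (b) follows from Lemma~\ref{triple}.
\end{proof}

\section{Irreducible Representations with $A_1A_3A_5=0$}

We now bound the dimension of a large module satisfying $A_1A_3A_5=0$ (Theorem~\ref{quadratic}). We use the subspaces $U_j=M_1+\dots+M_j$. Their dimensions were estimated from above in \cite[section 5]{S21}, and here we estimate them from below. The first lemma will be applied to the spaces $M_j$, so it does not assume irreducibility.

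\begin{lemma}\label{linear}
Let $m\ge3$, and let $M$ be a $B_{m+1}$-module with $A_1A_3=0$.

(a) For $1\le i\le m-2$,
\begin{align*}
A_{i+1}A_{i+2}M&=\sigma_i\sigma_{i+1}\,A_iA_{i+1}M,\\
A_{i+1}A_iA_{i+1}&=\sigma_{i+1}\,(A_{i+1}A_{i+2}A_{i+1})\,\sigma_{i+1}^{-1}.
\end{align*}

(b) If $A_iA_{i+1}A_i=0$ for some $i$, then all generators act on $M$ by the same operator.

(c) Let $N\subseteq M$ be a subspace invariant under $\sigma_1,\dots,\sigma_{m-1}$. If $A_{m-2}A_{m-1}M\not\subseteq N$, then $\dim M/N\ge m-1$.
\end{lemma}

\begin{proof}
(a) The element $\sigma_i\sigma_{i+1}\sigma_{i+2}$ conjugates $A_i$ to $A_{i+1}$ and $A_{i+1}$ to $A_{i+2}$. Also $\sigma_{i+2}A_i=A_i=A_i\sigma_{i+2}^{-1}$, because $A_iA_{i+2}=0$. This gives the first equality, and
\[
A_{i+1}A_{i+2}A_{i+1}=(\sigma_i\sigma_{i+1})\,A_iA_{i+1}A_i\,(\sigma_i\sigma_{i+1})^{-1}.
\]
The second equality follows, since conjugation by $\sigma_{i+1}\sigma_i\sigma_{i+1}$ interchanges $A_i$ and $A_{i+1}$.

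(b) By conjugation, $A_iA_{i\pm1}A_i=0$ for all $i$. By \eqref{braidA}, the operator $\sigma_iA_i$ does not depend on $i$. Hence $\sigma_1A_1^2=\sigma_3A_3A_1=0$. So $A_i^2=0$ for all $i$, and $A_i=\sigma_iA_i$ does not depend on $i$.

(c) For $i\le m-2$ we have $\sigma_i\sigma_{i+1}N=N$. So (a) shows that $A_iA_{i+1}M\not\subseteq N$ for all $1\le i\le m-1$. For each such $i$ choose $v_i\in A_{i+1}M$ with $A_iv_i\notin N$. Note that $A_kv_i=0$ for $1\le k<i$. Suppose that $\sum_ic_iv_i\in N$, and that $c_k$ is the first nonzero coefficient. Applying $A_k$, we get $c_kA_kv_k\in N$, which is false. So $v_1,\dots,v_{m-1}$ are linearly independent modulo $N$.
\end{proof}

\begin{lemma}\label{nonzero}
Let $n\ge7$, and let $V$ be a large $B_n$-module with $A_1A_3A_5=0$. Then $(A_2A_1)(A_4A_5A_4)\ne0$.
\end{lemma}

\begin{proof}
Suppose that the product vanishes. The generators $\sigma_4,\sigma_5,\sigma_6$ make $A_2A_1V$ a $B_4$-module, on which $A_4A_6=0$ and $A_4A_5A_4=0$. By Lemma~\ref{linear}(b), $E_4A_2A_1=0$.

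Since $n\ge7$, the generators $\sigma_0,\sigma_1,\sigma_2$ are disjoint from $E_4$, and they make $E_4V$ a $B_4$-module. On this module $A_0A_2=0$, because $A_0A_2A_4=A_0A_2A_5=0$. By the previous paragraph $A_1A_2A_1=0$ on it as well. Lemma~\ref{linear}(b) gives $E_1E_4=0$, which contradicts Lemma~\ref{criterion}.
\end{proof}

\begin{theorem}\label{quadratic}
Let $n\ge7$, and let $V$ be a large $B_n$-module with $A_1A_3A_5=0$. Then
\[
\dim V\ge\frac{n^2-5n+2}{2}.
\]
\end{theorem}

\begin{proof}
Fix $j$ with $2\le j\le n-4$, and put $m=n-j-1\ge3$. The $m$ consecutive generators $\sigma_{j+2},\dots,\sigma_{n-1},\sigma_0$ are disjoint from $\sigma_j$. They make $M_j$ a $B_{m+1}$-module, which satisfies the hypothesis of Lemma~\ref{linear} because $A_jA_{j+2}A_{j+4}=0$. The subspace $N=M_j\cap U_{j-1}$ is invariant under the first $m-1$ of them. We claim that
\begin{equation}\label{escape}
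A_{n-2}A_{n-1}M_j\not\subseteq U_{j-1}.
\end{equation}

For $1\le i\le j-1$ the elements $A_i$, $A_{j+1}$, $A_{n-1}$ are pairwise disjoint, so $A_{j+1}A_{n-1}$ annihilates $U_{j-1}$. On the other hand, the second formula of Lemma~\ref{linear}(a), applied to $\sigma_{n-2},\sigma_{n-1},\sigma_0$ acting on $M_j$, gives
\begin{align*}
A_{j+1}A_{n-1}\cdot A_{n-2}A_{n-1}A_j
&=A_{j+1}\,\sigma_{n-1}(A_{n-1}A_0A_{n-1})\sigma_{n-1}^{-1}\,A_j\\
&=\sigma_{n-1}\,(A_{j+1}A_j)(A_{n-1}A_0A_{n-1})\,\sigma_{n-1}^{-1}.
\end{align*}
Here we used that the intervals $\{j,j+1,j+2\}$ and $\{n-1,0,1\}$ are disjoint. For the same reason the last operator is conjugate to $(A_2A_1)(A_4A_5A_4)$, which is nonzero by Lemma~\ref{nonzero}. This proves \eqref{escape}.

By Lemma~\ref{linear}(c),
\[
\dim U_j/U_{j-1}=\dim M_j/N\ge n-j-2 .
\]
Also $\dim U_1\ge n-4$ by Lemma~\ref{largecorank}. Therefore
\[
\dim V\ge\dim U_{n-4}\ge(n-4)+\sum_{j=2}^{n-4}(n-j-2)=\frac{n^2-5n+2}{2}.\qedhere
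\]
\end{proof}

\section{The Groups $B_7$ and $B_8$}

The Reduction Theorem does not cover these two groups, so we treat them directly. The dimensions $r\le n$ also fall under the classification in \cite{Formanek,FLSV}. The argument below handles them together with the new case $n=8$, $r=9$.

\begin{lemma}\label{nofriends}
Let $n\in\{7,8\}$, and let $V$ be a large $B_n$-module of corank $k=n-4$. Then $M_i\cap M_{i+1}=0$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{largecorank}, $M_1$ is irreducible over $H=\langle\sigma_3,\dots,\sigma_{n-1}\rangle$. Suppose that it is reducible over $G=\langle\sigma_4,\dots,\sigma_{n-1}\rangle$. Then it has a one-dimensional $G$-submodule or $G$-quotient. This is clear for $k=3$, and for $k=4$ it holds because $G\cong B_5$ has no irreducible representation of dimension $2$. So the $k$ generators of $G$ have a common eigenvector in $M_1$ or in its dual. By Lemma~\ref{convex}, applied to $H$, the generators of $H$ act on $M_1$ by scalars, which is impossible.

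Thus the $G$-submodule $M_1\cap M_2$ is $0$ or $M_1$. In the second case all the $M_i$ coincide, so $M_1$ is invariant under $B_n$ and $V=M_1$. Then $\sigma_1$ is a scalar by Schur's lemma, a contradiction.
\end{proof}

\begin{theorem}\label{base}
Let $n\in\{7,8\}$, and let $V$ be a large $B_n$-module of dimension $r\le2n-7$. Then $n=r=8$.
\end{theorem}

\begin{proof}
Put $k=n-4$, so that $r\le2k+1$.

1) We show that some twist of $V$ has corank at most $k$. Otherwise every eigenspace of $\sigma_1$ has dimension at most $r-k-1\le k$. These eigenspaces are modules over $H=\langle\sigma_3,\dots,\sigma_{n-1}\rangle$. If $E_3$ vanished on one of them, the $k+1$ generators of $H$ would have a common eigenvector, and Lemma~\ref{convex} would give an eigenspace of dimension at least $k+1$. So, by Lemma~\ref{formanek}, every eigenspace is an irreducible $H$-module of dimension $k$, and $r=2k+1$.

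Each $H$-module $\Ker(\sigma_1-y)^{j+1}/\Ker(\sigma_1-y)^j$ embeds in $\Ker(\sigma_1-y)$, so it has dimension $0$ or $k$. Hence $k$ divides $2k+1$, which is false.

By Lemma~\ref{largecorank} we may now assume that $V$ has corank exactly $k$. Then $V^*$ is also large of corank $k$, and Lemma~\ref{nofriends} applies to both modules. In particular $r\ge2k$.

2) Let $r=2k$. Then $V=M_1\oplus M_2$. The operator $A_4$ preserves both summands and commutes with $\sigma_1\sigma_2$, which maps $M_1$ onto $M_2$. So its rank $k$ is even, and $n=r=8$.

3) Let $r=2k+1$. Choose $\xi\in V^*$ with kernel $M_1+M_2$. This kernel is invariant under $\sigma_4,\dots,\sigma_{n-1}$, so there is a scalar $y$ with $\xi\circ\sigma_i=y\xi$ for $4\le i\le n-1$. If $y\ne1$, then $\xi$ lies in the images of the transposes of both $A_4$ and $A_5$. These images are $A_4V^*$ and $A_5V^*$, and we contradict Lemma~\ref{nofriends}. Thus $y=1$, and $\xi$ vanishes on $M_i$ for $1\le i\le n-1$, $i\ne3$. The invariant subspace $M_1+\dots+M_{n-1}$ equals $V$, so $\xi$ does not vanish on $M_3$.

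The generators $\sigma_5,\dots,\sigma_{n-1},\sigma_0,\sigma_1$ make $M_3$ an irreducible $B_{n-2}$-module of dimension $k$, and the first $k-1$ of them fix the restriction of $\xi$. By Lemma~\ref{convex}, applied to $M_3^*$, we have $\dim A_5M_3\le1$. So $\sigma_7$ and $\sigma_8$ (indices modulo $n$) act on $A_5M_3$ in the same way, that is, $A_5E_7=0$ on $M_3$. Lemma~\ref{slide}(a), applied to $B_{n-2}$, gives $A_5A_7=0$ on $M_3$. Hence $A_3A_5A_7=0$ on $V$, and so $A_1A_3A_5=0$. By Theorem~\ref{quadratic}, $r\ge8$ if $n=7$, and $r\ge13$ if $n=8$. Both contradict $r=2n-7$.
\end{proof}

\section{The Main Theorem}

It remains to carry out the induction and to exhibit the examples. Write $f(n)=(n^2-5n+2)/2$, so that $d(n)=\min\{2^{\lfloor(n-1)/2\rfloor},f(n)\}$. We have
\begin{equation}\label{double}
2f(n-2)-f(n)=\tfrac12(n-3)(n-10)\ge0\qquad(n\ge10).
\end{equation}
Since $f(13)=53$ and $f(14)=64$, it follows that $d(n)=f(n)$ for all $n\ge13$.

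\begin{lemma}\label{examples}
Let $n\ge7$. Then $B_n$ has an irreducible representation of dimension $2^{\lfloor(n-1)/2\rfloor}$, and an irreducible representation of dimension $f(n)$ and corank $n-4$.
\end{lemma}

\begin{proof}
We use the representations of Jones \cite{Jones} and Wenzl \cite[section 2]{Wenzl} attached to Young diagrams with at most two rows, at $q=e^{2\pi i/\ell}$. In terms of walks, the result we need is the following. Let $\ell\ge4$, and let $0\le h\le\min\{n,\ell-2\}$, $h\equiv n\pmod2$. Then $B_n$ has an irreducible representation with a basis indexed by the sequences of integers
\[
0=h_0,\ h_1,\ \dots,\ h_n=h,\qquad|h_i-h_{i-1}|=1,\qquad0\le h_i\le\ell-2 .
\]
In this basis $\sigma_1$ is diagonal, with one eigenvalue on the walks with $h_2=0$ and a different one on the walks with $h_2=2$.

Take $\ell=4$ and $h\in\{0,1\}$. Then $h_i=1$ for odd $i$, and $h_i\in\{0,2\}$ is arbitrary for even $i$ with $0<i<n$. The dimension is $2^{\lfloor(n-1)/2\rfloor}$.

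Now take $\ell=n-2$ and $h=n-4$. The walks have exactly two steps down. There are $n(n-3)/2$ nonnegative walks with two steps down, and we must discard those which reach the height $n-3$. These are the $n-2$ walks whose last step is down, and the walk whose steps down are the steps number $n-2$ and $n-1$. So the dimension is $n(n-3)/2-(n-1)=f(n)$. If $h_2=0$, the second step down can be any of the steps $4,\dots,n-1$. Hence a twist of this representation has corank $n-4$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge7$. Every irreducible complex representation of $B_n$ of dimension less than $d(n)$ is small. It is therefore a twist of the trivial representation, or of a composition factor of a specialization of the reduced Burau representation or of the standard representation.

For $n\ge9$, the smallest dimension greater than $n$ of an irreducible complex representation of $B_n$ is exactly
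\[
d(n)=\min\Bigl\{2^{\lfloor (n-1)/2\rfloor},\ \frac{n^2-5n+2}{2}\Bigr\}.
\]
\end{theorem}

\begin{proof}
We show by induction on $n$ that a large $B_n$-module $V$ has dimension at least $d(n)$. For $n=7,8$ we have $d(n)=8$, and this follows from Theorem~\ref{base}.

Let $n\ge9$. In case (b) of the Reduction Theorem, Theorem~\ref{quadratic} gives $\dim V\ge f(n)\ge d(n)$. In case (a), the induction hypothesis gives
\[
\dim V\ge2d(n-2)=\min\{2^{\lfloor(n-1)/2\rfloor},\,2f(n-2)\}.
\]
For $n=9$ the right side is $16=d(9)$, and for $n\ge10$ it is at least $d(n)$ by \eqref{double}.

Small modules are described in Theorem~\ref{small}, and have dimension at most $n$. For $n\ge9$ we have $d(n)>n$, and the dimension $d(n)$ occurs by Lemma~\ref{examples}.
\end{proof}

In particular, for $k\ge1$ the group $B_n$ has no irreducible representation of dimension $n+k$ as soon as $n\ge13$ and $n^2-7n+2>2k$. This proves Conjecture~2 of \cite{S00}. For $k=1$ we get the exact bound.

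\begin{corollary}\label{nplusone}
The dimension $n+1$ occurs among the irreducible complex representations of $B_n$ for $n=7$, and for no $n\ge8$.
\end{corollary}

\begin{proof}
An irreducible representation of dimension $n+1$ is large. Apply Theorem~\ref{main} for $n\ge9$, Theorem~\ref{base} for $n=8$, and Lemma~\ref{examples} for $n=7$.
\end{proof}

We finish with Conjecture~1 of \cite{S00}, also with the exact bound.

\begin{theorem}\label{corank}
Let $k\ge3$. The group $B_n$ has an irreducible complex representation of corank $k$ for $n=k+4$, and has none for $n\ge k+5$.
\end{theorem}

\begin{proof}
The first statement is contained in Lemma~\ref{examples}. Let $V$ be irreducible of corank $k$, where $3\le k\le n-5$. Then $M_1$ is a module of dimension less than $n-4$ over $\langle\sigma_3,\dots,\sigma_{n-1}\rangle\cong B_{n-2}$, so $A_1E_3=0$ by Lemma~\ref{formanek}. By Lemma~\ref{slide}(a), $A_1A_3=0$. Theorem~\ref{small} now gives $k\le2$, a contradiction.
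\end{proof}

\end{document}
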